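\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand*{\doublenabla}{\nabla\mkern-12mu\nabla}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\extd}{{\rm d}}
\newcommand{\del}{{\partial}}
\renewcommand{\imath}{\mathrm{i}}
\allowdisplaybreaks

\begin{document}

\title{Klein-Gordon quantum geodesics from a central basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Beggs and Majid that the Klein-Gordon flow in an arbitrary electromagnetic background is a quantum geodesic flow on the relativistic Heisenberg algebra. We show that their differential calculus has a basis of central 1-forms, four of which express the Lorentz force law, and that in this basis their connection has constant coefficients independent of the field. The generalised braiding is then the flip of basis elements and the geodesic equation holds by inspection. All the explicit formulae of the theorem follow by a change of basis. The same argument covers Schr\"odinger's equation.
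\end{abstract}
\maketitle

\section{Introduction}

Quantum geodesics, introduced by Beggs \cite{Beg}, extend autoparallel motion to noncommutative algebras by means of bimodule connections \cite{DVM,Mou,BMbook}. Beggs and Majid \cite{BM} showed that Schr\"odinger's equation is a flow of this kind on the Heisenberg algebra. Their main theorem \cite[Theorem~5.2]{BM} does the same for the proper time flow of the Klein-Gordon operator coupled to an electromagnetic field $F$. It exhibits a connection $\nabla$ and a generalised braiding $\sigma$ which, written in terms of $\extd x^a,\extd p_a$ and an extra central 1-form $\theta'$, contain third derivatives of $F$ and terms cubic in $F$. The proof there, which is the only one we know of, is a direct verification. One checks Jacobi identities for the calculus, computes $\sigma$ from $\nabla$, checks two conditions for the geodesic equation and, at greatest length, checks that $\sigma$ respects each bimodule relation, a task completed in \cite[Appendix~A]{BM}.

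In the present paper we prove the same theorem, with the same $\nabla$ and $\sigma$, without these verifications. For a particle of mass $m$ and charge $q$, the point is that
\begin{equation}\label{introbasis}
\theta',\qquad \zeta^a=\extd x^a-\frac{p^a}{m}\theta',\qquad \omega_c=\extd p_c-\frac q2\big(F_{ca}\,\extd x^a+(\extd x^a)F_{ca}\big)
\end{equation}
is a basis of 1-forms commuting with the whole algebra. If $\theta'$ is read as the proper time interval then $\zeta^a=0$ relates momentum to velocity and $\omega_c=0$ is the symmetrically ordered Lorentz force law. In this basis, the connection of \cite{BM} turns out to be just
\begin{equation}\label{introcon}
\nabla\theta'=0,\qquad \nabla\omega_a=0,\qquad \nabla\zeta^a=-\frac1m\,\theta'\tens\omega^a .
\end{equation}
We therefore start from the basis, define $\extd$ by commutators and take (\ref{introcon}) as the definition of $\nabla$, so that no question of consistency arises.

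The general method is not new. Calculi with a central basis dual to inner derivations go back to Dubois-Violette, Kerner and Madore \cite{DKM} and were developed by Dimakis and Madore \cite{DM}. That constant coefficients in such a basis give a bimodule connection with the flip as braiding is in Madore, Masson and Mourad \cite[Section~3]{MMM}; see also \cite[Section~5]{DM} and, for the fuzzy sphere and its quantum geodesics, \cite{LM,BMcur}. Differential calculi were applied to quantum Hamiltonian dynamics already in \cite{DMH}. Closest to our argument is \cite[Proposition~4.3]{BM}, where the nonrelativistic connection, once constructed, is shown to kill a set of central 1-forms. In the electromagnetic case, the time components $\zeta^0,\omega_0$ occur in \cite[Proposition~5.3]{BM} as the relations of a quotient calculus. What we add is the full basis (\ref{introbasis}), the identification (\ref{introcon}), and their use to prove the theorem.

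Section~\ref{secpre} recalls the definitions. Section~\ref{secbasis} proves one elementary lemma, which contains the whole existence argument. Section~\ref{secheis} illustrates it on Schr\"odinger's equation and is not needed afterwards. Section~\ref{secKG} proves the main theorem, the only computation being the passage from the basis (\ref{introbasis}) to $\extd x^a,\extd p_a,\theta'$. Section~\ref{seccon} notes some consequences. No result of \cite{BM} is assumed.

\section{Preliminaries: Bimodule connections and geodesics}\label{secpre}

We follow the conventions of \cite{BM} and sum over repeated indices. A first order differential calculus on a unital algebra $A$ over $\C$ is an $A$-bimodule $\Omega^1_A$ with a derivation $\extd:A\to\Omega^1_A$ whose image generates $\Omega^1_A$. It is called generalised if we do not insist on the last condition. The geodesic parameter $s$ is described by $B=C^\infty(\R)$ with its usual calculus $\Omega^1_B=B\,\extd s$.

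A right bimodule connection on an $A$-$B$-bimodule $E$ consists of a linear map $\nabla_E:E\to E\tens_B\Omega^1_B$ and a bimodule map $\sigma_E:\Omega^1_A\tens_AE\to E\tens_B\Omega^1_B$, the generalised braiding, such that
\begin{equation}\label{leib}
\nabla_E(\phi b)=(\nabla_E\phi)b+\phi\tens\extd b,\qquad \nabla_E(u\phi)=u\nabla_E\phi+\sigma_E(\extd u\tens\phi)
\end{equation}
for $u\in A$, $\phi\in E$, $b\in B$. Replacing $B$ by $A$ and $E$ by $\Omega^1_A$ defines a right bimodule connection $(\nabla,\sigma)$ on $\Omega^1_A$. Given both, the domain and codomain of $\sigma_E$ carry the connections
\begin{align*}
\nabla_{\Omega^1_A\tens E}(\xi\tens\phi)&=(\id\tens\sigma_E)(\nabla\xi\tens\phi)+\xi\tens\nabla_E\phi,\\
\nabla_{E\tens\Omega^1_B}(\phi\tens\extd s)&=\nabla_E\phi\tens\extd s .
\end{align*}
The first takes the same value on $\xi u\tens\phi$ and $\xi\tens u\phi$ by the Leibniz rules, so is well defined. The {\em geodesic equation} is
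\begin{equation}\label{geo}
\doublenabla(\sigma_E):=\nabla_{E\tens\Omega^1_B}\,\sigma_E-(\sigma_E\tens\id)\nabla_{\Omega^1_A\tens E}=0,
\end{equation}
and when it holds one calls $\nabla_E\phi=0$ a quantum geodesic flow.

For us, $E$ consists of $s$-dependent wave functions. All we need is that it has a linear operation $\phi\mapsto\dot\phi=\del\phi/\del s$ which commutes with the action of $A$ and obeys the product rule for the action of $B$. In the applications, $A$ is the algebra of differential operators with smooth coefficients on $\R^n$. One can then take $E=C^\infty(\R\times\R^n)$, or any sub-bimodule stable under $\del/\del s$, such as $C^\infty(\R,C_c^\infty(\R^n))$ if square integrability is wanted. The choice of domain plays no role.

\section{Quantum geodesics with a central basis}\label{secbasis}

Fix any $z_0,\dots,z_N\in A$. Let $\Omega^1_A$ be the direct sum of $N+1$ copies of the bimodule $A$, with standard basis $e^0,\dots,e^N$, so that $ue^\mu=e^\mu u$ for all $u\in A$. Then
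\begin{equation}\label{inner}
\extd u=[u,z_\mu]\,e^\mu
\end{equation}
is a derivation and we have a (possibly generalised) calculus. The $e^\mu\tens e^\nu$ are likewise a central basis of $\Omega^1_A\tens_A\Omega^1_A$. We define
\[
X(u_\mu e^\mu)=u_0,\qquad \sigma(u_{\mu\nu}\,e^\mu\tens e^\nu)=u_{\mu\nu}\,e^\nu\tens e^\mu .
\]
These are bimodule maps, as one projects onto a direct summand and the other permutes direct summands. For $\xi=u_\mu e^\mu$ and $\xi'=v_\nu e^\nu$, the definition reads
\begin{equation}\label{flip}
\sigma(\xi\tens\xi')=\xi'\tens\xi+[u_\mu,v_\nu]\,e^\nu\tens e^\mu .
\end{equation}
In particular, $\sigma$ is the flip whenever one factor is a basis element.

\begin{lemma}\label{key}
For any constants $\Gamma^\mu{}_{\nu\rho}\in\C$, the formulae
\[
\nabla(e^\mu u)=\Gamma^\mu{}_{\nu\rho}\,e^\nu\tens e^\rho u+e^\mu\tens\extd u,\qquad \nabla_E\phi=(\dot\phi-z_0\phi)\tens\extd s
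\]
define right bimodule connections on $\Omega^1_A$ and $E$, with generalised braidings $\sigma$ and $\sigma_E(\xi\tens\phi)=X(\xi)\phi\tens\extd s$. If $\Gamma^\mu{}_{00}=0$ for all $\mu$ then $\doublenabla(\sigma_E)=0$.
\end{lemma}
\begin{proof}
The first rule in (\ref{leib}) is clear in both cases, and $\sigma_E$ is a well-defined bimodule map because $X$ is a bimodule map. For the second rule, as the $\Gamma^\mu{}_{\nu\rho}$ and $e^\mu$ commute with $u$,
\begin{gather*}
\nabla(ue^\mu v)-u\nabla(e^\mu v)=e^\mu\tens\big(\extd(uv)-u\,\extd v\big)=e^\mu\tens(\extd u)v=\sigma(\extd u\tens e^\mu v),\\
\nabla_E(u\phi)-u\nabla_E\phi=[u,z_0]\phi\tens\extd s=\sigma_E(\extd u\tens\phi).
\end{gather*}
Finally, every element of $\Omega^1_A\tens_AE$ is a sum of elements $e^\mu\tens\phi$. Since $X(e^\mu)=\delta^\mu_0$, we have
\[
\doublenabla(\sigma_E)(e^\mu\tens\phi)=\delta^\mu_0\,\nabla_E\phi\tens\extd s-\big(\Gamma^\mu{}_{00}\,\phi\tens\extd s+\delta^\mu_0\,\nabla_E\phi\big)\tens\extd s,
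\]
which vanishes if $\Gamma^\mu{}_{00}=0$.
\end{proof}

We apply this to an algebra with positions $x^a$, momenta $p_a$ and a Hamiltonian $h$. We name the basis elements $e^0=\theta'$, $\zeta^a$, $\omega_a$, and take for (\ref{inner})
\begin{equation}\label{dham}
\extd u=\frac1{\imath\hbar}\big([u,h]\,\theta'+[u,p_a]\,\zeta^a-[u,x^a]\,\omega_a\big).
\end{equation}
Thus $z_0=h/\imath\hbar$ and the flow $\nabla_E\phi=0$ is $\imath\hbar\dot\phi=h\phi$.

\section{Schr\"odinger's equation as geodesic flow}\label{secheis}

Let $A$ be generated by smooth functions on $\R^n$ and $p_i=-\imath\hbar\,\del/\del x^i$, and let $h=p_ip_i/2m+V(x)$. A comma denotes partial differentiation. From (\ref{dham}),
\begin{equation}\label{heisd}
\extd x^i=\zeta^i+\frac{p_i}m\theta',\qquad \extd p_i=\omega_i-V_{,i}\,\theta',\qquad \extd f=f_{,i}\,\extd x^i-\frac{\imath\hbar}{2m}f_{,ii}\,\theta'
\end{equation}
for functions $f$. As $\zeta^i,\omega_i,\theta'$ are central, we read off $[\extd x^i,p_j]=[\extd p_i,x^j]=0$ and
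\[
[\extd x^i,x^j]=-\frac{\imath\hbar}m\delta_{ij}\theta',\qquad [\extd p_i,p_j]=-\imath\hbar V_{,ij}\theta',
\]
which is the calculus of \cite[Proposition~4.1]{BM}.

\begin{proposition}[{cf.\ \cite[Section~4]{BM}}]
Schr\"odinger's equation is a quantum geodesic flow for the flat right bimodule connection
\[
\nabla\theta'=0,\qquad\nabla\extd x^i=\frac1m\theta'\tens\extd p_i,\qquad \nabla\extd p_i=-\theta'\tens\extd V_{,i}.
\]
Its braiding on $\extd x^i,\extd p_i,\theta'$ is the flip, except that
\[
\sigma(\extd x^i\tens\extd p_j)-\extd p_j\tens\extd x^i=\extd x^i\tens\extd p_j-\sigma(\extd p_j\tens\extd x^i)=\frac{\imath\hbar}mV_{,ij}\,\theta'\tens\theta' .
\]
The skew metric $G=\omega_i\tens\zeta^i-\zeta^i\tens\omega_i$ is central, covariantly constant and killed by $X$ in either factor.
\end{proposition}
\begin{proof}
Take $\Gamma=0$ in Lemma~\ref{key}. The formulae follow from (\ref{heisd}) and (\ref{flip}). The curvature $(\id\tens\extd+\nabla\wedge\id)\nabla$, for any choice of 2-forms, is a right module map vanishing on the basis. The claims about $G$ hold because $\zeta^i,\omega_i$ are central and killed by both $\nabla$ and $X$.
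\end{proof}

\section{The electromagnetic Klein-Gordon flow}\label{secKG}

We now work on $\R^{1,3}$, raising and lowering indices with ${\rm diag}(-1,1,1,1)$. Let $A_a$ be any smooth gauge potential and put
\[
F_{ab}=A_{b,a}-A_{a,b},\qquad J_c=F_{ca}{}^{,a},\qquad \Box f=f_{,a}{}^{,a}.
\]
Here $J_c$ is only an abbreviation and no field equation is imposed. The algebra $A$ is generated by smooth functions $f$ and $p_a=-\imath\hbar D_a$, where $D_a=\del_a-\imath\frac q\hbar A_a$, so that
\[
[f,p_a]=\imath\hbar f_{,a},\qquad [p_a,p_b]=\imath\hbar qF_{ab}.
\]
We use the calculus (\ref{dham}) with $h=p^ap_a/2m$. Then the connection on $E$ is
\[
\nabla_E\phi=\Big(\frac{\del\phi}{\del s}-\frac{\imath\hbar}{2m}D^aD_a\phi\Big)\tens\extd s,
\]
and $\nabla_E\phi=0$ is the Klein-Gordon flow of \cite{BM}.

We keep all constants in the statements. Each formula there, divided by a suitable power of $m$, involves $p_a,\hbar,q,m$ and the field only through $p_a/m$, $\hbar/m$ and $qA_a/m$. Renaming these as $p_a,\hbar,A_a$, which leaves $D_a$ and $\nabla_E$ unchanged, {\em we take $m=q=1$ in the proofs}, and we write $\lambda=\imath\hbar$.

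\subsection{The differential calculus}

We first identify (\ref{dham}) with the calculus of \cite[Proposition~5.1]{BM}.

\begin{proposition}\label{calc}
$\Omega^1_A$ is a first order differential calculus with left basis $\extd x^a,\extd p_a,\theta'$. It has $\theta'$ central, $\extd f=f_{,a}\extd x^a-\frac{\imath\hbar}{2m}(\Box f)\theta'$ and relations
\begin{gather*}
[\extd x^a,f]=-\frac{\imath\hbar}mf^{,a}\theta',\qquad [\extd x^a,p_c]=\frac{\imath\hbar q}mF^a{}_c\theta',\qquad [\extd p_c,f]=\frac{\imath\hbar q}mF^a{}_cf_{,a}\theta',\\
[\extd p_c,p_d]=R_{cd}:=\imath\hbar q\Big(F_{ca,d}\,\extd x^a+\frac qmF_{ca}F^a{}_d\,\theta'-\frac{\imath\hbar}{2m}J_{c,d}\,\theta'\Big).
\end{gather*}
Moreover, $X(\theta')=1$, $X(\extd x^a)=p^a/m$ and $X(\extd p_c)=\frac qm(F_{ca}p^a-\frac{\imath\hbar}2J_c)$.
\end{proposition}
\begin{proof}
If $[u,p_a]=\lambda g_a$ for functions $g_a$ then
\[
\lambda^{-1}[u,h]=\tfrac12(g_ap^a+p^ag_a)=g_ap^a-\tfrac\lambda2g_a{}^{,a}.
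\]
Using this in (\ref{dham}) for $u=f$, $g_a=f_{,a}$ and for $u=p_c$, $g_a=F_{ca}$ gives
\begin{gather}
\extd x^a=\zeta^a+p^a\theta',\qquad \extd f=f_{,a}\extd x^a-\tfrac\lambda2(\Box f)\theta',\label{dx}\\
\extd p_c=\omega_c+F_{ca}\zeta^a+L_c\theta'=\omega_c+F_{ca}\extd x^a-\tfrac\lambda2J_c\theta',\label{dp}
\end{gather}
where $L_c:=F_{ca}p^a-\frac\lambda2J_c$. This is a unitriangular change of basis, and it displays the values of $X$. By (\ref{dx}), $[\extd x^a,u]=[p^a,u]\theta'$ for all $u\in A$, which gives the first two relations. The other two follow on taking the commutator of the last expression in (\ref{dp}) with $f$ and with $p_d$, since $\omega_c$ is central. Finally, $\lambda\theta'=[x^1,\extd x^1]$, so the image of $\extd$ generates $\Omega^1_A$.
\end{proof}

The relations allow all coefficients to be moved to the left. Hence the bimodule that they present is spanned on the left by $\extd x^a,\extd p_a,\theta'$, and its natural map to $\Omega^1_A$, where these are a basis, is an isomorphism. So we have exactly the calculus of \cite{BM}, where the relations are listed for $f=x^b$ and extended by the chain rule.

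\subsection{The bimodule connection}

The following is \cite[Theorem~5.2]{BM}, shortened only by raising indices, by the antisymmetry of $F$ and by the abbreviations $J_c$ and $R_{cd}$.

\begin{theorem}\label{main}
The geodesic equation $\doublenabla(\sigma_E)=0$ holds for a right bimodule connection on $\Omega^1_A$ with $\nabla\theta'=0$ and
\begin{align*}
\nabla\extd x^a&=\frac qm\,\theta'\tens\Big(F^a{}_b\,\extd x^b-\frac{\imath\hbar}{2m}J^a\theta'\Big),\\
\nabla\extd p_c&=qF_{ca,b}\,\extd x^a\tens\extd x^b-\xi_c\tens\theta'-\theta'\tens\eta_c+N_c\,\theta'\tens\theta',
\end{align*}
where
\begin{gather*}
\xi_c=\frac{\imath\hbar q}{2m}(\Box F_{ca})\extd x^a,\qquad \eta_c=\Big(\frac{\imath\hbar q}{2m}J_{c,b}-\frac{q^2}mF_{ca}F^a{}_b\Big)\extd x^b,\\
N_c=-\frac{\imath\hbar q^2}{2m^2}\big(2F^{ab}F_{ca,b}+F_{ca}J^a\big)-\frac{\hbar^2q}{4m^2}\Box J_c .
\end{gather*}
Its generalised braiding is the flip if either factor is $\theta'$, and
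\begin{align*}
\sigma(\extd x^a\tens\extd x^b)&=\extd x^b\tens\extd x^a+\frac{\imath\hbar q}{m^2}F^{ab}\,\theta'\tens\theta',\\
\sigma(\extd p_c\tens\extd x^a)&=\extd x^a\tens\extd p_c+\frac1m\,\theta'\tens R_c{}^a,\\
\sigma(\extd x^a\tens\extd p_c)&=\extd p_c\tens\extd x^a-\frac1m\,R_c{}^a\tens\theta',\\
\sigma(\extd p_c\tens\extd p_d)&=\extd p_d\tens\extd p_c+\frac{\imath\hbar q^2}m\big(F_{db}F_{ca}{}^{,b}\,\theta'\tens\extd x^a-F_{cb}F_{da}{}^{,b}\,\extd x^a\tens\theta'\big)\\
&\quad+\Big(\frac{\imath\hbar q^3}{m^2}F_{ca}F_{db}F^{ab}+\frac{\hbar^2q^2}{2m^2}\big(F_{db}J_c{}^{,b}-F_{cb}J_d{}^{,b}\big)\Big)\theta'\tens\theta' .
\end{align*}
\end{theorem}
\begin{proof}
Define $\nabla\theta'=\nabla\omega_a=0$ and $\nabla\zeta^a=-\theta'\tens\omega^a$. The coefficients are constant and there is no $\theta'\tens\theta'$ term. By Lemma~\ref{key}, this is a right bimodule connection with braiding (\ref{flip}), and $\doublenabla(\sigma_E)=0$. It remains only to write $\nabla$ and $\sigma$ in the other basis.

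{\em (1) The connection.} By (\ref{dx}) and (\ref{dp}),
\[
\nabla\extd x^a=\nabla(\zeta^a+\theta'p^a)=\theta'\tens(\extd p^a-\omega^a)=\theta'\tens\big(F^a{}_b\extd x^b-\tfrac\lambda2J^a\theta'\big).
\]
Next, the rule $(\extd x^a)f=f\extd x^a-\lambda f^{,a}\theta'$ turns (\ref{dp}) into $\extd p_c=\omega_c+(\extd x^a)F_{ca}+\frac\lambda2\theta'J_c$. Hence
\[
\nabla\extd p_c=(\nabla\extd x^a)F_{ca}+\extd x^a\tens\extd F_{ca}+\tfrac\lambda2\,\theta'\tens\extd J_c,
\]
and by the same rule and (\ref{dx}), the first two terms are
\begin{align*}
(\nabla\extd x^a)F_{ca}&=\theta'\tens\big(F_{ca}F^a{}_b\extd x^b-\lambda F^{ab}F_{ca,b}\theta'-\tfrac\lambda2F_{ca}J^a\theta'\big),\\
\extd x^a\tens\extd F_{ca}&=F_{ca,b}\,\extd x^a\tens\extd x^b-\tfrac\lambda2(\Box F_{ca})\extd x^a\tens\theta'-\lambda\,\theta'\tens\extd J_c .
\end{align*}
Adding these and inserting $\extd J_c=J_{c,b}\extd x^b-\frac\lambda2(\Box J_c)\theta'$ gives the stated $\xi_c,\eta_c,N_c$.

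{\em (2) The braiding.} The only nonconstant coefficient of $\extd x^a=\zeta^a+p^a\theta'$ is $p^a$, so (\ref{flip}) gives, for every 1-form $\xi$,
\[
\sigma(\xi\tens\extd x^a)=\extd x^a\tens\xi+\theta'\tens[\xi,p^a],\qquad \sigma(\extd x^a\tens\xi)=\xi\tens\extd x^a-[\xi,p^a]\tens\theta' .
\]
The first three formulae are now the relations of Proposition~\ref{calc}. For the last, note that $[f,L_d]=\lambda F_{db}f^{,b}$ and put $S_{cda}=[F_{ca},L_d]=\lambda F_{db}F_{ca}{}^{,b}$. Applying (\ref{flip}) to the middle expression in (\ref{dp}),
\[
\sigma(\extd p_c\tens\extd p_d)-\extd p_d\tens\extd p_c=S_{cda}\,\theta'\tens\zeta^a-S_{dca}\,\zeta^a\tens\theta'+[L_c,L_d]\,\theta'\tens\theta' .
\]
Since $[p^a,L_d]=-\lambda F_{db}{}^{,a}p^b+\lambda F_{db}F^{ab}+\frac{\lambda^2}2J_d{}^{,a}$, we have
\begin{align*}
[L_c,L_d]&=[F_{ca},L_d]p^a+F_{ca}[p^a,L_d]-\tfrac\lambda2[J_c,L_d]\\
&=(S_{cda}-S_{dca})p^a+\lambda F_{ca}F_{db}F^{ab}-\tfrac{\lambda^2}2\big(F_{db}J_c{}^{,b}-F_{cb}J_d{}^{,b}\big).
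\end{align*}
The terms in $p^a$ complete each $\zeta^a$ to $\extd x^a$, and the others are the stated coefficient of $\theta'\tens\theta'$.
\end{proof}

\section{Concluding remarks}\label{seccon}

The electromagnetic field entered the proof of Theorem~\ref{main} only through the change of basis (\ref{dx})--(\ref{dp}). In particular, we never had to invoke the Bianchi identity, which is already built into the associativity of $A$. The central basis also explains the reduced calculus of \cite[Proposition~5.3]{BM}. Its relations are $\zeta^0=\omega_0=0$, so it is obtained by deleting two direct summands of $\Omega^1_A$. The vector field $X$ descends because it kills them, and $\nabla$ descends because $\nabla\omega_0=0$ and $\nabla\zeta^0$ is a multiple of $\theta'\tens\omega_0$.

Lemma~\ref{key} further shows that the geodesic equation alone does not determine the connection, a point left open after \cite[Proposition~4.2]{BM}. For every $V$, and for every $F$, all constant coefficients with $\Gamma^\mu{}_{00}=0$ give solutions. For example, $\Gamma=0$ in the electromagnetic case gives a flat connection with the same braiding as in Theorem~\ref{main}, which preserves $\omega_a\tens\zeta^a-\zeta^a\tens\omega_a$.

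Finally, (\ref{dham}) makes sense for any Hamiltonian, but it singles out a system of coordinates. We therefore make no claim about the generally covariant calculus of \cite{BMcov}, where curvature obstructs associativity and the construction of a connection is deferred.

\end{document}
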